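\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand\qed{\hfill $\Box$}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\nopagebreak\qed\medskip}
\newenvironment{proofidea}{\noindent\textit{Proof idea. }}{\medskip}
\newcommand\buchi{B\"uchi}
\newcommand\reach{\mathsf{reach}}
\newcommand\B{\mathcal B}
\newcommand\R{\mathcal R}

\begin{document}

\title{Determinising $\omega$-Automata up to an Arbitrarily Small Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Determinising a \buchi\ automaton with $n$ states takes about $(1.65n)^n$ states for Rabin acceptance and $\Theta(n!(n-1)!)$ states for parity acceptance.
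We show that both optimal bounds can be beaten by automata that toss coins and err with an arbitrarily small probability.
For every $\varepsilon>0$, we construct a probabilistic parity automaton with $O\big((21\sqrt n)^n\big)$ states that accepts each word of the language with probability at least $1-\varepsilon$, and each other word with probability $0$.
With the same error, Rabin acceptance turns into parity acceptance at polynomial rather than factorial cost, and finitely ambiguous \buchi\ automata need only $2^{\Theta(n)}$ states.
If an inverse polynomial acceptance probability suffices, every nondeterministic parity automaton can be simulated with $(2\log_2 n+4)^n$ states, up to a polynomial factor.
\end{abstract}

\section{Introduction}

Determinisation has been a basic tool in the theory of infinite words and games since McNaughton's theorem \cite{McN66}.
Safra \cite{Saf88} reduced its cost to $2^{O(n\log n)}$ states for \buchi\ automata with $n$ states, and Michel \cite{Mic88} and L\"oding \cite{Lod99} showed that this order of growth is necessary.

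The bounds have since been made precise.
Deterministic Rabin automata need about $(1.65n)^n$ states in the worst case, and this number suffices \cite{Sch09,CZ09}.
Schewe and Varghese \cite{SV14} extended this optimality to the determinisation of parity automata.
They also settled the cost of parity and Streett targets.
For \buchi\ automata it is $\Theta(n!(n-1)!)$, which matches the construction of Piterman \cite{Pit07} as analysed in \cite{Sch09}.

All of these bounds concern automata that never err.
It is natural to ask whether they describe the memory needed to follow a nondeterministic automaton along a word, or only the memory needed to do so with certainty.
At first sight, randomisation should be of little use on infinite words, because a small risk that is taken infinitely often is a certain failure.
Our main result is that it nevertheless reduces the exponent.

\begin{theorem}
\label{thm:main}
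For every nondeterministic \buchi\ automaton $\B$ with $n$ states and every $\varepsilon>0$, there is a probabilistic parity automaton with $O\big((21\sqrt n)^n\big)$ states that accepts every word in $L(\B)$ with probability at least $1-\varepsilon$ and every other word with probability $0$.
Only its transition probabilities depend on $\varepsilon$.
\end{theorem}

Up to factors $2^{O(n)}$, this is the square root of the optimal bound for deterministic Rabin automata, and the fourth root of the optimal bound for deterministic parity automata.

The construction splits the reachable states into at most about $\sqrt n$ groups, which it follows permanently.
Each group can be examined with about $\sqrt n$ nested sets, and all groups share the memory for this.
The difficulty is to decide when an examination should be given up, as the events it waits for may be arbitrarily far apart.
We give it up when an identical examination, started later, catches up with it.
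A monotonicity argument shows that, on the whole infinite word, only boundedly many examinations escape this rule.
The risk is thus taken boundedly often, and we can make it as small as we like.

We prove three further upper bounds.
\begin{itemize}
\item With error $\varepsilon$, a Rabin condition with $k$ pairs can be replaced by a parity condition at the cost of a factor $O(k^5)$ (Theorem~\ref{thm:parity}).
Deterministically, the cost is factorial \cite{Lod99}.
\item With error $\varepsilon$, finitely ambiguous \buchi\ automata can be simulated with $2^{O(n)}$ states (Theorem~\ref{thm:amb}).
\item Parity automata with $c$ priorities can be simulated with $cn^3(2\log_2 n+4)^n$ states, if the words of the language need only be accepted with probability $1/(cn^3)$ (Theorem~\ref{thm:low}).
\end{itemize}
The bound for finitely ambiguous automata is tight up to the constant in the exponent.
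We do not know whether Theorem~\ref{thm:main} is optimal: our lower bound is only $2^n-1$.

\paragraph*{Probabilistic acceptance.}
As usual for probabilistic automata \cite{Rab63,BG05}, the input word is fixed independently of the coin tosses.
Our automata are therefore monitors for an environment that cannot observe them.
We do not claim that they can replace deterministic automata in games, where an opponent may react to their state.

\paragraph*{Related work.}
Probabilistic $\omega$-automata were introduced by Baier and Gr\"o\ss er \cite{BG05} and studied further in \cite{BGB12,CSV11,LP20}.
The closest earlier result is their translation of \buchi\ automata through the limit deterministic automata of Courcoubetis and Yannakakis \cite{CY95}.
It takes $2^{O(n)}$ states, but the words of the language are accepted with probabilities that can be arbitrarily close to $0$.
We know of no earlier translation that keeps these probabilities away from $0$ and improves on the deterministic bounds.
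Horn \cite{Hor09} determined how much memory randomisation saves in Muller games.

We use several known ideas.
Sampling positions of the input in order to check them appears in \cite{BG05}.
Restarting a failed guess at random until it survives appears in the work of Henzinger, Prakash, and Thejaswini \cite{HPT25}.
Our nested sets are built from the breakpoint construction \cite{MH84,CY95}, and they resemble a branch of a Safra tree and the layers of the ranking of Kupferman and Vardi \cite{KV01}.
The reduction of finitely ambiguous automata to forests is due to Li, Vardi, and Zhang \cite{LVZ20}.

\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$.
A nondeterministic automaton has a finite set $Q$ of states, a set $I\subseteq Q$ of initial states, an alphabet $\Sigma$, and transitions $T\subseteq Q\times\Sigma\times Q$.
A run on $\alpha\in\Sigma^\omega$ is a sequence $\rho\in Q^\omega$ with $\rho(0)\in I$ and $(\rho(t),\alpha(t),\rho(t+1))\in T$ for all $t$.

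Acceptance is defined on transitions.
A \emph{\buchi} condition is a set $F\subseteq T$ that must be visited infinitely often.
A \emph{Rabin} condition is a list of pairs $(A_i,R_i)$ of subsets of $T$; for some $i$, the set $A_i$ must be visited infinitely often and $R_i$ finitely often.
A \emph{parity} condition assigns priorities to the transitions, and the highest priority that occurs infinitely often must be even.
A parity condition with $c$ priorities is a Rabin condition with at most $c$ pairs.
The language $L(\mathcal A)$ consists of the words with an accepting run.
An automaton is \emph{finitely ambiguous} if every word has finitely many accepting runs.

A \emph{probabilistic} automaton has an initial distribution and, for each state and letter, a distribution over successor states.
It \emph{recognises $L$ with confidence $p$} if its run is accepting with probability at least $p$ on every word in $L$, and with probability $0$ on every other word.
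We assume $0<\varepsilon\le\frac12$ throughout.

Fix a \buchi\ automaton with $n$ states and a word $\alpha$.
\emph{Time} $t$ is the moment after $t$ letters have been read, and $\reach_t$ is the set of states reachable at this time.
We denote by $\delta_t(X)$ the set of successors of $X\subseteq Q$ under the letter $\alpha(t)$, and by $\delta^F_t(X)$ the set of its successors through transitions in $F$.

\begin{definition}
A \emph{region} $Z$ is a sequence of sets $Z_t\subseteq\reach_t$, defined for all large $t$.
A run $\rho$ is \emph{in} $Z$ if $\rho(t)\in Z_t$ for all large $t$.
\begin{itemize}
\item A \emph{flow in $Z$} is a region $X$ with $X_{t+1}=\delta_t(X_t)\cap Z_{t+1}$ for all large $t$.
\item $Z$ is a \emph{slice} if it is a flow in itself, that is, if $Z_{t+1}\subseteq\delta_t(Z_t)$ for all large $t$.
\item A \emph{$\theta$-cut} of $Z$ is a flow $X$ in $Z$ with $|X_t|\ge\theta$ and $|Z_t\smallsetminus X_t|\ge\theta$ for all large $t$.
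\item $Z$ is \emph{$\theta$-solid} if it has no $\theta$-cut.
\end{itemize}
\end{definition}

The region $\reach$ is a slice, and every run is in it.

\begin{lemma}
\label{lem:split}
Let $X$ be a flow in $Z$.
Every run in $Z$ is in $X$ or in $Z\smallsetminus X$.
If $Z$ is a slice, then so are $X$ and $Z\smallsetminus X$.
\end{lemma}

\begin{proof}
A run in $Z$ that visits $X$ at a sufficiently late time stays there.
The flow $X$ is a slice by definition.
If $Z$ is a slice and $t$ is large, then a state in $Z_{t+1}\smallsetminus X_{t+1}$ has a predecessor in $Z_t$, and this predecessor cannot be in $X_t$.
\end{proof}

\section{Determinisation}

We first isolate the way in which we use small probabilities.
We then describe a deterministic test for solid slices, and combine the two to a probabilistic Rabin automaton.
A conversion to parity acceptance completes the proof of Theorem~\ref{thm:main}.
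The last two subsections give the smaller constructions.

\subsection{Rare jobs}

Fix an input word.
Consider a process that runs at most one \emph{job} at a time.
A job is given by its type and its starting time $s$.
These determine whether it ends and, if so, the time $e>s$ at which it does.
It is \emph{running} at the times $t$ with $s<t<e$, where $e=\infty$ if it never ends.

At every time at which no job is running, some jobs are \emph{on offer}.
The offer may depend on the job that has just ended, if there is one.
Each job on offer is started with probability $\eta$, and none is started with the remaining probability.
The process is \emph{stuck} if it starts a job that never ends.

The offers are \emph{$B$-sparse} if at most $B$ jobs are on offer at any one time and, for every time $\tau$ and every outcome of the coin tosses, at most $B$ of the jobs offered before $\tau$ would be running at $\tau$ if they were started.
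A \emph{chain} is a finite sequence of jobs such that the first is on offer at its starting time whenever no job is running then, and each of the others is on offer when its predecessor ends.

\begin{lemma}
\label{lem:jobs}
Let the offers be $B$-sparse and let $\eta=\varepsilon/B$.
\begin{enumerate}
\item The process is stuck with probability at most $\varepsilon$.
\item Let $\mathcal C$ be a set of chains of bounded length with arbitrarily late starting times.
Almost surely, the process is stuck or executes infinitely many chains from $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on a history up to a time $t$ at which no job is running, and let $\tau>t$.
If a job is running at $\tau$, then the process has taken one of the at most $B$ offers of a job that would be running at $\tau$.
For each $b\le B$, it takes the $b$-th such offer with probability at most $\eta$.
A job is therefore running at $\tau$ with conditional probability at most $\varepsilon$.

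In particular, the event that a job started before $\tau$ never ends has probability at most $\varepsilon$.
These events increase with $\tau$, which gives (1).

For (2), let $\ell$ bound the length of the chains.
Fix $t_0$, and let $H$ be the event that a chain from $\mathcal C$ that starts after $t_0$ is executed.
Given a history as above, choose a chain in $\mathcal C$ that starts at some $\tau>\max(t,t_0)$.
With probability at least $\frac12$ no job is running at $\tau$, and the chain is then executed with probability at least $\eta^\ell$.
So the conditional probability of $H$ is at least $\eta^\ell/2$ whenever no job is running.
If the process is not stuck, this happens infinitely often.
By L\'evy's zero-one law, the conditional probabilities of $H$ converge almost surely to its indicator.
Hence, almost surely, the process is stuck or $H$ holds.
As $t_0$ was arbitrary, (2) follows.
\end{proof}

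\subsection{Tests and certificates}
\label{sec:tests}

Let $Z$ be a region of a \buchi\ automaton $\B$ on a word $\alpha$.
Let $\theta\ge1$ be an integer and $m=4\theta$.
We work with nested sets $Z=S^0\supseteq S^1\supseteq S^2\supseteq\cdots$, which are \emph{opened} one after another.
The rules for $S^i$, and its \emph{residue} $M^i$, are as follows.
\begin{center}
\begin{tabular}{llll}
 & opened as & $S^i_{t+1}$ & residue $M^i$\\[2pt]\hline\\[-9pt]
$i$ odd & $\emptyset$ & $\big(\delta_t(S^i_t)\cup\delta^F_t(S^{i-1}_t)\big)\cap Z_{t+1}$ & $S^{i-1}\smallsetminus S^i$\\[3pt]
$i$ even & $S^{i-1}$ & $\delta_t(S^i_t)\cap Z_{t+1}$ & $S^i$
\end{tabular}
\end{center}
An odd set collects the states reached from the previous set through an accepting transition.
An even set follows a snapshot of the previous set.
The updates preserve the nesting.

Two properties hold for odd and even $i$ alike.
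\begin{description}
\item[(M1)] $M^i\subseteq S^{i-1}$, with equality when $S^i$ is opened.
\item[(M2)] For two copies of $S^i$ over the same sequence $S^{i-1}$, an inclusion between their residues is preserved by the update.
If the residues are equal, then the copies are equal from then on.
\end{description}
Thus, of two copies, the one that was opened earlier has the smaller residue.

\begin{definition}[Test]
A \emph{test} on $Z$ with \emph{target} $c\in\{0,\ldots,n\}^m$ has a position $p\in[m]$ and sets $S^1,\ldots,S^p$.
It starts with $p=1$ by opening $S^1$.
On each letter it updates its sets, and then
\begin{enumerate}
\item if $|M^i|<c_i$ for some $i\le p$, it \emph{aborts};
\item otherwise, if $|M^p|=c_p$, it \emph{passes} position $p$: it \emph{succeeds} if $p=m$, and else opens $S^{p+1}$ and increments $p$.
\end{enumerate}
It is \emph{active} until it aborts or succeeds.
\end{definition}

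A test keeps watching the positions it has passed.
This gives the following monotonicity, which holds for every target and on every word.

\begin{lemma}
\label{lem:dom}
Consider two tests on $Z$ with the same target, started at times $s\le s'$, and use primes for the second.
If the first is active at a time $t\ge s'$, then so is the second, and
\[
p'\le p,\qquad S'^{\,i}=S^i\ \text{ for all } i<p',\qquad M^{p'}\subseteq M'^{\,p'}.
\]
\end{lemma}

\begin{proof}
We use induction on $t$.
At time $s'$ the claim follows from (M1).
By (M2), the three relations survive the update of the sets.
Assume that the first test is still active after the step.
For all $i\le p'$ we have $|M'^{\,i}|\ge|M^i|\ge c_i$, so the second test does not abort.
If it does not pass $p'$, we are done.

If it passes $p'$, then $|M'^{\,p'}|=c_{p'}$, which forces $M'^{\,p'}=M^{p'}$ and $S'^{\,p'}=S^{p'}$.
The first test has passed $p'$ earlier or passes it now.
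As it has not succeeded, $p'<m$ holds, and the second test opens a set.
By (M1), the residue of this set is $S^{p'}$, which contains $M^{p'+1}$.
\end{proof}

\begin{corollary}
\label{cor:few}
Let tests on $Z$ with a common target be started at the times $s_1<s_2<\cdots<s_r\le\tau$.
There are at most $m(n+1)$ indices $k$ such that the $k$-th test is active at $\tau$ and either $k=r$, or the $(k+1)$-st test is in a different state at $\tau$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dom}, the tests that are active at $\tau$ form a final segment of the sequence.
Along this segment, the pair $(p,-|M^p|)$ is lexicographically non-increasing, and tests with equal pairs are in the same state.
The pair has at most $m(n+1)$ values, and each index in question is the last one with its value.
\end{proof}

We now show that one particular target reveals whether a solid slice carries an accepting run.

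\paragraph*{Notation.}
We define \emph{canonical} sets $C^0=Z,C^1,\ldots,C^m$.
Given $C^{i-1}$, let $C^i(s)$ be the copy of $S^i$ that is opened over $C^{i-1}$ at a large time $s$.
There is a time $a_i$ such that, for all $s\ge a_i$, the copy $C^i(s)$ eventually agrees with $C^i(a_i)$.
Otherwise we could find $n+2$ opening times such that consecutive copies never agree, and their residues would eventually form a strict chain of $n+2$ subsets of $Q$.
Put $C^i=C^i(a_i)$, and let $N^i$ be its residue.
Then:
\begin{description}
\item[(C)] A copy opened over $C^{i-1}$ at a time $s\ge a_i$ always has a residue that contains $N^i$, and it eventually agrees with $C^i$.
\end{description}
The \emph{certificate} of $Z$ is the vector $c^*$ with $c^*_i=\liminf_{t}|N^i_t|$.
We order targets lexicographically, and call a target $c$ \emph{accepting} if $c_{m-1}=0<c_m$.

\begin{lemma}
\label{lem:cert}
A test that is started sufficiently late succeeds if its target is $c^*$, and does not succeed if its target is smaller than $c^*$.
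\end{lemma}

\begin{proof}
Let the test start after all $a_i$, and so late that $|N^i_t|\ge c^*_i$ holds from then on for all $i$.
Let its target $c$ agree with $c^*$ before position $p$.
Assume inductively that it opens $S^p$ with $S^i=C^i$ for all $i<p$.
The positions before $p$ never cause it to abort, and (C) gives $|M^p_t|\ge|N^p_t|\ge c^*_p$.

If $c_p<c^*_p$, then position $p$ is never passed.
If $c_p=c^*_p$, then position $p$ does not cause an abort either.
It is eventually passed, because $M^p$ eventually agrees with $N^p$, and $|N^p_t|=c^*_p$ holds infinitely often.
At this time $M^p\supseteq N^p$ and $|M^p|\le|N^p|$ hold, so $S^p=C^p$ from then on.
This is the induction hypothesis for $p+1$.
\end{proof}

\begin{lemma}
\label{lem:acc}
Let $Z$ be a slice with certificate $c^*$.
\begin{enumerate}
\item If $c^*$ is accepting, then $\alpha\in L(\B)$.
\item If $Z$ is $\theta$-solid and some accepting run is in $Z$, then $c^*$ is accepting.
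\end{enumerate}
\end{lemma}

\begin{proof}
For even $i$, the set $C^i$ is a flow in $Z$; for $i=0$ this holds because $Z$ is a slice.

(1) The flow $D=C^{m-2}$ contains $C^m$, and is therefore non-empty at all large times.
The residue $N^{m-1}$ is empty infinitely often.
By (C), for every large $s$ there is a $t>s$ with $C^{m-1}(s)_t=D_t$.
Every state of $D_t$ is then reached from a state of $D_s$ on a path with an accepting transition.
Iterating this gives times $t_0<t_1<\cdots$ such that every state of $D_{t_{j+1}}$ is reached in this way from $D_{t_j}$.
As $D_{t_0}\subseteq\reach_{t_0}$, K\"onig's lemma provides an accepting run.

(2) Let $\rho$ be an accepting run in $Z$.
We show by induction that $\rho$ is in every $C^i$.
For odd $i$, it takes an accepting transition from $C^{i-1}$ at some large time, and stays in $C^i$ afterwards.
For even $i$, it stays in $C^i(s)$ for all large $s$, and this copy eventually agrees with $C^i$.
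In particular, $c^*_m>0$.

Suppose that $c^*_i=0$ for an odd $i<m-1$.
Then $C^i_s=C^{i-1}_s$ for arbitrarily large $s$.
For such an $s$, the copy $C^{i+1}(s)$ is the flow $C^{i-1}$ itself.
So $C^{i+1}$ eventually agrees with $C^{i-1}$.
Late copies of $S^{i+2}$ are then copies of $S^i$, so $C^{i+2}$ eventually agrees with $C^i$, and $c^*_{i+2}=0$.

Consequently, if $c^*_{m-1}>0$, then the $2\theta$ disjoint residues $N^1,N^3,\ldots,N^{m-1}$ are all non-empty at all large times.
The first $\theta$ of them lie outside $C^{2\theta}$, and the others lie inside.
Then $C^{2\theta}$ is a $\theta$-cut of $Z$, a contradiction.
\end{proof}

\subsection{Determinising \buchi\ automata}
\label{sec:main}

\paragraph*{Construction.}
Let $\B$ be a \buchi\ automaton with $n$ states, $\theta=\lceil\sqrt n\,\rceil$, and $m=4\theta$.
We construct a probabilistic Rabin automaton $\R$.
It keeps track of $\reach_t$ and has $\theta$ \emph{modules}.

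Module $\ell$ receives a list $Z^1,\ldots,Z^\ell$ of disjoint, possibly empty, sets whose union is $\reach_t$.
For $\ell=1$, this list consists of $\reach_t$ alone.
The module stores an index $j\in[\ell]$ and a set $X\subseteq Z^j$.
It hands the next module the list in which $Z^j$ is replaced by the two sets $X$ and $Z^j\smallsetminus X$.

A module may also hold a job of a type $(i,c)$ with $i\in[\ell]$ and $c\in\{0,\ldots,n\}^m$.
This job runs a first, and later also a second, test on $Z^i$ with target $c$.
A module is \emph{blank} if $j=1$, $X=\emptyset$, and it holds no job.
Initially, all modules are blank.
We put
\[
B=\theta m(n+1)^{m+1}\qquad\text{and}\qquad \eta=\frac{\varepsilon}{\theta B}.
\]

\paragraph*{Transition mechanism.}
On reading $\alpha(t)$, the automaton updates $\reach$ and processes the modules in increasing order.
Module $\ell$ receives its updated list and performs the following steps.
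\begin{enumerate}
\item \emph{Following the cut.}
Replace $X$ by $\delta_t(X)\cap Z^j$.
The module \emph{fails} if now $|X|<\theta$ or $|Z^j\smallsetminus X|<\theta$.
In this case, draw a new $j\in[\ell]$ and then a new $X\subseteq Z^j$, both uniformly.

\item \emph{Advancing the job.}
If there is a job, advance its tests.
If the module has failed and the job has only one test, start its second test.
The job ends if its first test aborts or succeeds, or if its two tests are in the same state.
The job \emph{succeeds} if its first test does.

\item \emph{Starting a job.}
If the module has failed and now holds no job, offer all types $(i,c)$, each with probability $\eta$.
Starting a job starts its first test.

\item \emph{Clearing later modules.}
If the module has failed, or held a job at the beginning of this transition, then all later modules are \emph{cleared}: they are made blank instead of being processed.
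\end{enumerate}
By Step 4, at most one module holds a job, and all modules after it are blank.
By Lemma~\ref{lem:dom}, the second test of a job never ends before the first.

There is a Rabin pair for every $\ell\in[\theta]$, $i\in[\ell]$, and accepting target $c$.
A transition is
\begin{itemize}
\item in $A_{\ell,i,c}$ if a job $(i,c)$ of module $\ell$ succeeds, and
\item in $R_{\ell,i,c}$ if module $\ell$ is cleared, or if a job $(i,c')$ of module $\ell$ with $c'<c$ succeeds.
\end{itemize}

\paragraph*{Notation.}
Fix a word $\alpha$ and a run of $\R$.
A module \emph{settles} if, from some time on, it is never cleared, never fails, and holds no job.
If all $\theta$ modules settled, the last one would eventually hand on $\theta+1$ disjoint sets with at least $\theta$ states each.
This is impossible, as $(\theta+1)\theta>n$.
We call the first module that does not settle the \emph{leading} module.
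It is cleared only finitely often.
By Lemma~\ref{lem:split}, the sequences $Z^1,\ldots,Z^\ell$ it receives are slices, and every run of $\B$ is in one of them.
We write $c^*(Z^i)$ for their certificates.

\begin{lemma}
\label{lem:lead}
The leading module is stuck in a job with probability at most $\varepsilon$.
Almost surely, if it is not stuck, then, for each of its slices $Z^i$,
\begin{enumerate}
\item $Z^i$ is $\theta$-solid, and
\item jobs of type $(i,c^*(Z^i))$ succeed infinitely often.
\end{enumerate}
\end{lemma}

\begin{proofidea}
The leading module keeps failing only if there is no cut left to find.
Its failures provide the starting times of the tests, and Corollary~\ref{cor:few} shows that its offers are sparse.
\end{proofidea}

\begin{proof}
We use independent coins for each module and each time, and separate coins for Steps 1 and 3.
The behaviour of a module does not depend on the coins of later modules.
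Its failures do not depend on its own coins for Step 3.

Fix $\ell$, and condition on an outcome of the coins of the modules before $\ell$ for which they all settle.
This fixes the slices $Z^1,\ldots,Z^\ell$ and a time $t_0$ at which module $\ell$ is blank and after which it is not cleared.

Suppose that some $Z^i$ has a $\theta$-cut $Y$.
At each sufficiently late failure, the module draws $j=i$ and $X=Y_t$ with probability at least $2^{-n}/\theta$, and it then never fails again.
So it almost surely fails only finitely often.
But a module that fails finitely often and is not stuck settles.
This proves (1).

Now condition also on the coins for Step 1 of module $\ell$.
This fixes its failure times $s_1<s_2<\cdots$ after $t_0$.
A job started at $s_k$ starts its second test at $s_{k+1}$, so its end is determined by its type and by $k$.
If it is running at time $\tau$, then its first test is active, and its second test either has not been started or is in a different state.
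By Corollary~\ref{cor:few}, this holds for at most $m(n+1)$ indices $k$ for each of the at most $\theta(n+1)^m$ types.
The offers are therefore $B$-sparse.
By Lemma~\ref{lem:jobs}(1), module $\ell$ is stuck with probability at most $\varepsilon/\theta$.
Summing over $\ell$ gives the first claim.

For (2), we may assume that there are infinitely many failures.
Let $\nu(s)>s$ be the time at which the test on $Z^i$ with target $c^*(Z^i)$ that is started at $s$ succeeds.
It is finite for large $s$ by Lemma~\ref{lem:cert}.
As $\nu(s_k)$ tends to infinity, $\nu(s_k)<\nu(s_{k+1})$ holds for infinitely many $k$.
For such a $k$, the two tests of the job $(i,c^*(Z^i))$ started at $s_k$ are never in the same state, since they would otherwise succeed together.
This job therefore succeeds.
These jobs are chains of length one, and Lemma~\ref{lem:jobs}(2) applies.
\end{proof}

\begin{lemma}
\label{lem:complete}
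If $\alpha\in L(\B)$, then $\R$ accepts $\alpha$ with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
With probability at least $1-\varepsilon$, the leading module $\ell$ satisfies (1) and (2) of Lemma~\ref{lem:lead}.
An accepting run of $\B$ is in one of its slices $Z^i$.
By Lemma~\ref{lem:acc}(2), the certificate $c=c^*(Z^i)$ is accepting.
The set $A_{\ell,i,c}$ is visited infinitely often.
The set $R_{\ell,i,c}$ is visited finitely often, by Lemma~\ref{lem:cert} and because module $\ell$ is cleared finitely often.
\end{proof}

\begin{lemma}
\label{lem:sound}
If $\alpha\notin L(\B)$, then $\R$ accepts $\alpha$ with probability $0$.
\end{lemma}

\begin{proof}
Consider a run that satisfies the pair $(\ell,i,c)$.
Module $\ell$ is cleared finitely often, so all earlier modules settle.
Infinitely many of its jobs succeed, so it is the leading module and it is not stuck.
Lemma~\ref{lem:cert} gives $c\ge c^*(Z^i)$.
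Outside a set of runs of probability $0$, Lemma~\ref{lem:lead}(2) holds.
It gives $c\le c^*(Z^i)$, because $R_{\ell,i,c}$ is visited finitely often.
Then $c^*(Z^i)=c$ is accepting, and $\alpha\in L(\B)$ by Lemma~\ref{lem:acc}(1).
\end{proof}

\subsubsection*{Estimation of the state space}

We describe a state of $\R$ by a control part and a label for each state $q$ of $\B$.
The control part contains the indices $j$ of the modules and, if there is a job, its module, its type, and the positions of its tests.
It has $2^{O(\sqrt n\log n)}$ values.

Without a job, the label says that $q$ is unreachable, or in which set of the last list it lies.
Together with the indices, this determines all sets $X$.

With a job $(i,c)$ in module $\ell$, the later modules are blank.
The label of a reachable $q$ gives the set $Z^{i'}$ with $i'\ne i$ that contains it, or else the innermost of the sets $S^0,\ldots,S^p$ of the first test that contains it.
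These are at most $\theta+m$ possibilities.
Two more bits say whether $q$ is in the set $X$ of module $\ell$, and whether it is in the last set of the second test.
By Lemma~\ref{lem:dom}, the other sets of the second test are sets of the first.

In both cases, $4(\theta+m)+1=20\theta+1$ labels suffice.
With Lemmata~\ref{lem:complete} and~\ref{lem:sound} we obtain:

\begin{corollary}
\label{cor:rabin}
$\R$ recognises $L(\B)$ with confidence $1-\varepsilon$.
It has $(20\sqrt n)^n\cdot2^{O(\sqrt n\log n)}$ states and $2^{O(\sqrt n\log n)}$ Rabin pairs.
\end{corollary}

\subsection{From Rabin to parity acceptance}

Deterministic conversions from Rabin to parity acceptance store an order on the pairs.
With a small error, it is enough to count them.

\begin{theorem}
\label{thm:parity}
If a probabilistic Rabin automaton with $N$ states and $k\ge1$ pairs recognises $L$ with confidence $p$, then a probabilistic parity automaton with $O(k^5N)$ states and $2k+4$ priorities recognises $L$ with confidence $(1-\varepsilon)p$.
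\end{theorem}

\begin{proof}
Add a pair with index $0$, where $R_0$ contains all transitions and $A_0=\emptyset$.
This does not change acceptance.
We call the sets $A_i$ and $R_i$ \emph{events}; an event \emph{occurs} when one of its transitions is taken.
The parity automaton simulates the Rabin automaton and runs jobs, using independent coins.

A job has a type $(x,r,i,e,e')$.
Here $x\in[k]\cup\{\bot\}$, $r\in[k+1]$, $i\in\{0,\ldots,k\}\smallsetminus\{x\}$, and $e,e'$ are events.
We put $A_\bot=\emptyset$.
The job ends with the next occurrence of its \emph{timer} $e$.
It \emph{succeeds} if $R_i$ and $e'$ have both occurred during the job.
The last transition of a successful job has priority $2r+2$ if $A_x$ has occurred during the job, and $2r+1$ otherwise.
All other transitions have priority $1$.
When no job is running, we offer
\begin{enumerate}
\item[(a)] all types with $r=1$ whose timer has occurred on the transition just taken, and
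\item[(b)] if a job $(x,r,i,e,e')$ has just succeeded, all types $(x,r+1,i',e',e'')$ with $i'>i$.
\end{enumerate}
There are $O(k^5)$ types, and a job needs three flags.

Fix a run of the Rabin automaton.
Suppose that a job with timer $e$ is offered at time $s$ and would be running at $\tau>s$.
Then $e$ does not occur between $s$ and $\tau$.
Its last occurrence before $\tau$ is thus the transition just before $s$ in case (a), and lies within the job that ends at $s$ in case (b).
Each case leaves at most one value of $s$.
The offers are therefore $B$-sparse, where $B$ is twice the number of types, and we choose $\eta=\varepsilon/B$.

Let $E$ be the set of events that occur infinitely often, let $K=\{i\mid R_i\in E\}$, and let $\kappa=|K|\ge1$.
A successful job with counter $r$ completes a sequence of $r$ consecutive successful jobs with increasing indices $i\ne x$.
If it is late enough, all these indices are in $K$.
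Hence $r\le\kappa$, and $r=\kappa$ implies $x\notin K$.
So priorities above $2\kappa+2$ occur finitely often, and $2\kappa+2$ occurs infinitely often only if the Rabin run is accepting.

Conversely, let $f(s)$ be the first time by which all events in $E$ have occurred after time $s$.
Call $e\in E$ \emph{slowest at $s$} if its first occurrence after $s$ is on the transition that leads to time $f(s)$.
A job started at $s$ with such a timer sees all events in $E$.
As $f$ is non-decreasing and unbounded, $f(s-1)<f(s)$ holds for infinitely many $s$.
For these $s$, every event that is slowest at $s$ has occurred on the transition just before $s$.
So, for each $x\notin K$, a chain of $\kappa$ successful jobs starts at $s$: they list $K$ in increasing order, and each has a timer that is slowest at its starting time.
The last job gives priority $2\kappa+2$ if $A_x\in E$, and at least $2\kappa+1$ in any case.

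By Lemma~\ref{lem:jobs}, the process is stuck with probability at most $\varepsilon$, and the parity run is then rejecting.
Otherwise, almost surely, its highest recurring priority is $2\kappa+2$ if the Rabin run is accepting, and $2\kappa+1$ if it is not.
\end{proof}

Applying Theorem~\ref{thm:parity} to Corollary~\ref{cor:rabin}, both with error $\varepsilon/2$, gives a parity automaton with
\[
(20\sqrt n)^n\cdot2^{O(\sqrt n\log n)}=O\big((21\sqrt n)^n\big)
\]
states.
The error enters both constructions only through $\eta$.
This proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:parity} also applies, with $p=1$, to the deterministic Rabin automata that Schewe and Varghese \cite{SV14} construct from parity automata.
It replaces their later introduction records by a factor that is polynomial in the number of Rabin pairs.

\subsection{Determinising finitely ambiguous automata}

\begin{theorem}
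\label{thm:amb}
The language of a finitely ambiguous \buchi\ automaton $\B$ with $n$ states is recognised with confidence $1-\varepsilon$ by a probabilistic parity automaton with $2^{O(n)}$ states and $2n$ priorities.
\end{theorem}

\begin{proof}
As in \cite{LVZ20}, we order $Q$ and turn the runs on $\alpha$ into a forest.
Its vertices on level $t$ are the states in $\reach_t$, and the parent of a vertex is its least predecessor on the previous level.
A \emph{branch} is an infinite path from level $0$.
Every branch is a run.
Conversely, let $\rho$ be an accepting run.
For each $t$, following the forest up to $\rho(t)$ and then $\rho$ gives an accepting run.
By finite ambiguity, one run arises for infinitely many $t$, and it is an accepting branch.

Whenever no job is running at a time $s$, we offer all types $(S,x,u,v)$ with $x\in S\subseteq\reach_s$, $u\in\reach_s$, and $v\in Q$.
The job ends on the first later level on which $u$ has no descendant through a child $v$, or no descendant through its other children.
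Suppose that all vertices on this level descend from $S$.
The last transition of the job then has priority $2(n-|S|)+2$ if $x$ has descendants on this level and the paths from $x$ to all of them contain an accepting transition.
Otherwise, it has priority $2(n-|S|)+1$.
All other transitions have priority $1$.

A job needs constantly many subsets of $Q$ and $O(\log n)$ further bits.
If it is running at $\tau$, then $u$ has two children with descendants on level $\tau$.
The ancestors of level $\tau$ form a forest with at most $n$ leaves, so there are fewer than $n$ such vertices $u$.
The offers are thus $B$-sparse, where $B$ is $n$ times the number of types.
We choose $\eta=\varepsilon/B$.

Let $r\le n$ be the number of branches.
If $r=0$, then $\reach_t$ is eventually empty and the automaton correctly rejects.
Let $r\ge1$.
From some level on the branches are disjoint.
We call the vertices on branches \emph{permanent}; all other vertices have finitely many descendants.
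If a late job ends with all vertices descending from $S$, then $S$ contains the $r$ permanent vertices of its level.
If moreover $|S|=r$, then $x$ is permanent, and an even priority witnesses an accepting transition on its branch.
So priorities above $2(n-r)+2$ occur finitely often, and $2(n-r)+2$ recurs only if $\alpha\in L(\B)$.

Now fix a branch $\pi$ and a large level $t$.
If $\alpha\in L(\B)$, we choose $\pi$ to be accepting and $t$ to be the target level of an accepting transition of $\pi$.
Let $\tau\ge t$ be the first level all of whose vertices descend from permanent vertices on level $t$.
We find $u$ on a level $s<t$ and $v$ for which the job ends exactly at $\tau$.
\begin{itemize}
\item If $\tau=t$, take $u=\pi(t-1)$ and its only child $v=\pi(t)$.
\item If $\tau>t$, some non-permanent vertex $y$ on level $t$ has a descendant on level $\tau-1$.
Let $u$ be the last permanent ancestor of $y$, and $v$ the child of $u$ towards $y$.
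Then $v$ has a descendant on level $\tau-1$ but none on level $\tau$, while $u$ has a permanent child.
\end{itemize}
As non-permanent vertices have finitely many descendants, $u$ exists for large $t$, and $s$ tends to infinity with $t$.
Let $S$ consist of the permanent vertices on level $s$, and let $x=\pi(s)$.
On level $\tau$, all vertices descend from $S$, and all descendants of $x$ descend from $\pi(t)$.
The job therefore gives priority at least $2(n-r)+1$, and it gives $2(n-r)+2$ if $\alpha\in L(\B)$.

By Lemma~\ref{lem:jobs}, the automaton is stuck, and rejects, with probability at most $\varepsilon$.
Otherwise, it is almost surely correct.
\end{proof}

\subsection{Determinising parity automata with low confidence}

Our last construction examines only one group of states.
It finds this group by a binary search for a $1$-solid region.

\begin{theorem}
\label{thm:low}
The language of a nondeterministic Rabin automaton with $n$ states and $k$ pairs is recognised with confidence $1/(kn^3)$ by a probabilistic Rabin automaton with one pair and at most $kn^3(2\log_2n+4)^n$ states.
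In particular, this holds for parity automata with $k$ priorities.
\end{theorem}

The new automaton first draws one of the pairs $(A,R)$ uniformly.
In this subsection, $\delta_t$ refers to the transitions in $T\smallsetminus R$, and $\delta_t^F$ to those in $A\smallsetminus R$.
Flows and cuts are understood accordingly, while $\reach$ still refers to all transitions.

\paragraph*{Notation.}
A \emph{$\theta$-division} of $Z$ into $r\ge2$ parts consists of flows $X^1\subseteq\cdots\subseteq X^{r-1}$ in $Z$ such that, with $X^0=\emptyset$ and $X^r=Z$, every \emph{part} $X^i\smallsetminus X^{i-1}$ has at least $\theta$ states at all large times.
Every region is also a $\theta$-division of itself into one part.
As in Lemma~\ref{lem:split}, a run in $Z$ that eventually avoids $R$ is in one of the parts.

\begin{lemma}
\label{lem:div}
If $Z$ is $2\theta$-solid, then its $\theta$-divisions have at most three parts.
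In a $\theta$-division with the maximal number of parts, all parts are $\theta$-solid.
\end{lemma}

\begin{proof}
With four or more parts, $X^2$ would be a $2\theta$-cut.
Let $Y$ be a $\theta$-cut of the part $X^i\smallsetminus X^{i-1}$.
For large $t$, we have $\delta_t(Y_t)\cap Z_{t+1}\subseteq X^i_{t+1}$.
Hence $X^{i-1}\cup Y$ is a flow in $Z$, and inserting it gives a division with more parts.
\end{proof}

\paragraph*{Construction.}
Let $d=\lfloor\log_2n\rfloor$.
The region $W^d=\reach$ is $2^d$-solid.
For each \emph{stage} $h=d-1,\ldots,0$, the automaton initially draws one of the six pairs $(r_h,i_h)$ with $1\le i_h\le r_h\le3$ uniformly.
Stage $h$ keeps $r_h-1$ nested subsets of $W^{h+1}$, initially empty, and updates them as flows in $W^{h+1}$.
If $r_h\ge2$ and one of the resulting $r_h$ parts has fewer than $2^h$ states, it draws a new ordered partition of $W^{h+1}$ into $r_h$ possibly empty parts uniformly.
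The set $W^h$ is its $i_h$-th part.

Inside $W^0$, the automaton runs a breakpoint construction with sets $G\supseteq H$, both initially empty:
\[
G_{t+1}=\delta_t(G_t)\cap W^0_{t+1},\qquad H_{t+1}=\big(\delta_t(H_t)\cup\delta^F_t(G_t)\big)\cap W^0_{t+1}.
\]
If $G_{t+1}=\emptyset$, the transition is rejecting, and $G$ is reset to $W^0_{t+1}$.
Otherwise, if $H_{t+1}=G_{t+1}$, the transition is accepting, and $H$ is reset to $\emptyset$.
The accepting and the rejecting transitions form the Rabin pair.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:low}. }
A state of the given automaton is unreachable, or lies in one of at most two discarded parts of a stage, or lies in one of $W^0\smallsetminus G$, $G\smallsetminus H$, and $H$.
Hence there are at most $k\,6^d(2d+4)^n$ states, and $6^d\le n^3$.

Consider an accepting run of the new automaton.
After its last rejecting transition, $G$ is a non-empty flow.
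Every state in $G$ at a breakpoint is reached from $G$ at the previous breakpoint, on a path that visits $A$ and avoids $R$.
By K\"onig's lemma, the word is in the language.

Conversely, let $\rho$ be an accepting run of the given automaton.
With probability at least $1/k$, we draw a pair that $\rho$ satisfies.
Condition on the behaviour of the stages above $h$, which does not depend on stage $h$.
Assume that $W^{h+1}$ is $2^{h+1}$-solid and that $\rho$ is in it.
Let $r\le3$ be the maximal number of parts of a $2^h$-division of $W^{h+1}$.
We have $r_h=r$ with probability $r/6$.
In this case, every late redraw hits a fixed such division with probability at least $3^{-n}$.
So there are almost surely finitely many redraws, and the stage ends up with a $2^h$-division into $r$ parts.
This division does not depend on $i_h$, so $\rho$ is in the $i_h$-th part with probability $1/r$.
By Lemma~\ref{lem:div}, this part is $2^h$-solid.
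Altogether, with probability at least $6^{-d}/k$, the region $W^0$ is $1$-solid and $\rho$ is in it.

In this case, every flow in $W^0$ that is non-empty at all large times equals $W^0$ infinitely often.
After a sufficiently late reset, $G$ contains the current state of $\rho$ for ever, so $G$ is reset finitely often.
It is then a non-empty flow, equals $W^0$ at arbitrarily late times, and therefore eventually contains $\rho$.
Whenever $\rho$ then takes a transition in $A$, its state enters $H$.
The flow generated by this state stays within $H$ until the next breakpoint, and it equals $W^0$ at some later time.
So a further breakpoint occurs, and the run is accepting.
\qed

\section{Lower Bound}

Randomisation cannot remove the cost of the subset construction.
Baier and Gr\"o\ss er \cite{BG05} proved an exponential lower bound for probabilistic \buchi\ automata.
We give a version that holds for finitely ambiguous sources and for every acceptance condition that depends only on the set of transitions taken infinitely often.

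Let $\B_n$ have the states $[n]$, all of them initial.
Its letters are the partial functions $f$ from $[n]$ to $[n]$.
Its transitions are the triples $(f(q),f,q)$ for $q$ in the domain of $f$, and all of them are accepting.
Every state has at most one predecessor under each letter, so every word has at most $n$ runs.
By K\"onig's lemma, a word is accepted if, and only if, $\reach_t$ is never empty.

\begin{theorem}
\label{thm:lower}
Every probabilistic automaton that accepts exactly the words of $L(\B_n)$ with positive probability has at least $2^n-1$ states.
\end{theorem}

\begin{proof}
Generate a random word by choosing each letter uniformly among those that keep the set of reachable states non-empty.
The pairs $(z,S)$ of a state $z$ of the probabilistic automaton and the set $S$ of reachable states of $\B_n$ form a finite Markov chain.
Almost surely, this chain enters a bottom component and takes all of its transitions infinitely often.
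The word is always in $L(\B_n)$, so it is accepted with positive probability.
Hence there is a reachable bottom component $K$ from which the run is almost surely accepting.
Any non-empty set can be turned into any other by one letter, so every non-empty $S$ occurs in $K$.

Suppose that $K$ contains $(z,S)$ and $(z,S')$ with $q\in S'\smallsetminus S$.
Let $u$ be a finite word that leads to $(z,S)$ with positive probability.
Let $f$ be the letter that maps $q$ to $q$ and is undefined elsewhere.
From $(z,S')$, the chain reads $f$ with positive probability, and it accepts almost surely.
So there is an infinite word $\beta$ such that $f\beta$ is accepted from $z$ with positive probability.
Then $uf\beta$ is accepted with positive probability, although no state of $\B_n$ is reachable on $uf$.
This is a contradiction, so different sets $S$ are paired with different states $z$.
\end{proof}

Together with Theorems~\ref{thm:main} and~\ref{thm:amb}, this gives:

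\begin{corollary}
For every $0<\varepsilon\le\frac12$, the worst-case number of states of a probabilistic parity automaton that recognises the language of a \buchi\ automaton with $n$ states with confidence $1-\varepsilon$ lies between $2^n-1$ and $O\big((21\sqrt n)^n\big)$.
For finitely ambiguous \buchi\ automata, it is $2^{\Theta(n)}$.
\end{corollary}

Closing the gap for general \buchi\ automata remains open, as does the question whether any of these savings are possible with confidence $1$.

\end{document}
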